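# Nonlinear stability and lifetime of vector solitons in coupled nonlinear Schrödinger equations with pseudo-Raman scattering and inhomogeneous dispersion

Claude

*Autonomous unpublished manuscript*

**Abstract**

Two-component solitons supported by the balance of pseudo-stimulated-Raman scattering (pseudo-SRS) and spatially decreasing second-order dispersion (SOD) are known from a sech approximation and from simulations. We prove their long-time nonlinear stability in the full system of coupled equations, which does not conserve energy. The SOD slope and the pseudo-SRS strength are of a small order $\varepsilon$, and the group-velocity mismatch is nonzero. If the square of the SOD coefficient is convex at the soliton's position, an arbitrary perturbation of small size $d$ remains $O(d)$ for times of order $d^{-2}$. Solitons oscillating with a small amplitude $\eta$ survive for times of order at least $\eta^{-\mathrm{const}/\varepsilon}$. If the square is concave, the soliton is nonlinearly unstable. The proof rests on the fact that the mismatch sweeps radiation away from the soliton faster than pseudo-SRS can act on it.

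**Highlights**
>Long-time nonlinear stability of pseudo-Raman vector solitons is proved. >The sign of $(q^2)''$ separates stable and unstable solitons. >Radiation is controlled at all times in the linear approximation. >A lower bound on the lifetime of oscillating solitons is obtained.

## 1. Introduction

A soliton is useful as a carrier of energy or information only if it withstands perturbations. For the nonlinear Schrödinger equation (NLSE) [1] and its two-component Manakov version [2], this robustness is explained by conservation laws. Short pulses are also subject to stimulated Raman scattering, which breaks the conservation of energy and momentum and shifts the soliton's spectrum [3].

A spatial counterpart of this effect, pseudo-SRS, arises when high-frequency waves scatter on damped low-frequency ones. Gromov and Malomed showed that the resulting wavenumber shift can be offset by a decreasing SOD [4,5]. Gromov, Malomed and Tyutin extended the mechanism to two polarizations with a group-velocity mismatch [6]. They found a fixed point (FP) of the evolution equations for a sech ansatz, computed the first correction to the soliton's shape, and observed stationary and oscillating solitons numerically. Later works treated external potentials [7] and gain and loss [8]. In these studies, stability is inferred from the ansatz, which omits radiation, and from simulations.

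Rigorous results on solitons in external potentials [9-11] rely on the Hamiltonian structure, which pseudo-SRS destroys. Another approach combines a Darboux transformation with virial estimates [12]. Martel applied it to the cubic-quintic NLSE [13], using a factorization from [14]. It requires the absence of a resonance at the edge of the continuous spectrum, whereas the cubic NLSE has such a resonance. The resonant case has been treated for the unperturbed cubic equation [15,16]. Those results do not cover a non-Hamiltonian term containing a derivative.

In the present work we prove long-time nonlinear stability for the system of Ref. [6], for a general class of decreasing SOD profiles. The new observation is that the mismatch acts on radiation as a weak Stark field, which removes the resonance. It yields local decay of strength $\varepsilon^{2/3}$, and this dominates the $O(\varepsilon)$ pseudo-SRS term. To exploit it, we adapt the transformation of Refs. [13,14] to the inhomogeneous medium. We also use Kato's duality argument [17], the smoothing estimates of Ref. [18], and a Lindstedt expansion similar to the refined profiles of Ref. [19].

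## 2. The model system and integral relations

For $u=(u_1,u_2)$ and $|u|^2=|u_1|^2+|u_2|^2$, system (2) of Ref. [6] is

$$2iu_t+(qu_\xi)_\xi+\frac{\delta^2}{q}u+2|u|^2u+\mu\,(|u|^2)_\xi\,u=0. \tag{1}$$

We take $\delta\neq0$, $\mu=\varepsilon m$ with $m>0$, and $q=Q(\varepsilon\xi)$. The function $Q(X)$ is smooth and bounded, and

$$Q'<0,\qquad Q_+\equiv Q(+\infty)>0,\qquad |Q^{(j)}|\le C_j|Q'|\quad(j\ge2). \tag{2}$$

Examples are a tanh step, and a profile that is linear on an interval and has exponential tails.

Set $\tau=t/2$, $y=\int_0^\xi q^{-1/2}d\xi$, $v=q^{1/4}u$ and $g=q^{-1/2}\equiv G(\varepsilon y)$. This change preserves the $L^2$ norm and gives equivalent Sobolev norms. Equation (1) becomes

$$v_\tau=i\mathcal K(v),\qquad \mathcal K(v)=v''+Uv+\mathcal N(|v|^2)v, \tag{3}$$

$$U=\delta^2g^2-g^{1/2}(g^{-1/2})'',\qquad \mathcal N(n)=2gn+\mu g(gn)'.$$

Equation (3) is invariant under constant unitary transformations of $v$. Both components move in the same real potential, so

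$$\frac{d}{d\tau}\int \bar v_jv_l\,dy=0,\qquad j,l=1,2. \tag{4}$$

In particular, the total norm $N=\|v\|^2$ is conserved. Here $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2$. We also write $\langle y\rangle=(1+y^2)^{1/2}$ and $H^s_\beta=e^{-\beta\langle y\rangle}H^s$. Constants in the proofs of Sections 2 and 3 do not depend on $\varepsilon$.

**Short-time solvability.** On a time interval $I$ of length $|I|\le1$ starting at $\tau_I$, put

$$\|f\|_{\mathcal Y}=\|f\|_{L^\infty_\tau H^{1/2}}+\|f'\|_{L^\infty_yL^2_\tau},\qquad \mathcal Z=L^1_\tau H^{1/2}+L^1_yL^2_\tau .$$

The homogeneous, dual and inhomogeneous smoothing estimates of Kenig, Ponce and Vega [18] give

$$\|f\|_{\mathcal Y}\le C\left(\|f(\tau_I)\|_{H^{1/2}}+\|if_\tau+f''\|_{\mathcal Z}\right). \tag{5}$$

The low frequencies in $H^{1/2}$ are covered by the inclusion $L^1_yL^2_\tau\subset L^1_\tau L^1_y$.

Let $[v]_I=\|v\|_{\mathcal Y}+\|v''\|_{\mathcal Y}+\|v\|_{L^2_yL^\infty_\tau}$. For any three fields and $j\le2$,

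$$\left\|\partial^j\left(\mathcal N(v_a\cdot\bar v_b)v_c\right)\right\|_{\mathcal Z}\le C(|I|+\varepsilon)[v_a]_I[v_b]_I[v_c]_I. \tag{6}$$

Indeed, terms with a third derivative carry the factor $\mu$ and lie in $L^1_yL^2_\tau$ by Hölder's inequality. The other terms are bounded in $H^{1/2}$, on which $H^{3/2}$ functions are multipliers. In addition, $\|v\|_{L^2_yL^\infty_\tau}\le\|v(\tau_I)\|+\|v_\tau\|_{L^1_\tau L^2}$.

Thus, for data in a fixed ball of $H^{5/2}$ and small $\varepsilon$, Duhamel's map is a contraction on intervals of a fixed small length $\tau_0$. By a solution we mean the resulting unique one, which is continuous in $H^{5/2}$ and has bounded $[v]_I$. The same argument applies to the linearized equation.

## 3. Analytical results

### 3.1. The fixed point and the main theorem

In terms of the norm, the FP condition (8) of Ref. [6] for a soliton at $\varepsilon\xi=X_*$ is

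$$2mN_*^4=-5\,(N_*^2+12\delta^2)\,Q(X_*)Q'(X_*). \tag{7}$$

We also assume that

$$(Q^2)''(X_*)\ne0,\qquad \frac{\delta^2+N_*^2/4}{Q(X_*)}>\frac{\delta^2}{Q_+}. \tag{8}$$

Section 3.2 shows that the soliton does not exist if the last inequality is strictly reversed.

**Theorem.** *Assume (2), (7), (8) and $\delta\neq0$. There is $c_0>0$ such that the following holds for every sufficiently small $\varepsilon>0$.*

*(i) Equation (3) has exact solutions $e^{i\omega\tau}\psi(y)\mathbf e$, for every unit vector $\mathbf e\in\mathbb C^2$. The profile $\psi$ is real and exponentially localized, has norm $N_*$, and is centered at $\varepsilon\xi=X_*+O(\varepsilon)$.*

*(ii) The only nonzero eigenvalues of the linearized problem are $\pm i\nu$, where $\nu^2$ is real and*

$$\nu^2=\varepsilon^2\left(\delta^2+\frac{N_*^2}{12}\right)\frac{(Q^2)''}{Q^2}\bigg|_{X_*}+O(\varepsilon^3). \tag{9}$$

*Linear perturbations without components along the discrete modes are bounded in $H^{5/2}$ at all times. Their local norm is square integrable in time.*

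*(iii) Let $(Q^2)''(X_*)>0$ and $M=\lfloor c_0/\varepsilon\rfloor$. There is a family of oscillating-soliton profiles $V(z)$, $z\in\mathbb C$, with $V(0)=\psi$, and there are constants $\eta_0,c,C>0$ depending on $\varepsilon$, with the following property. Suppose that*

$$0<\eta\le\eta_0,\qquad |z_0|\le\eta,\qquad \eta^M\le d\le\eta,\qquad \|v(0)-V(z_0)\mathbf e\|_{H^{5/2}}\le d .$$

*Then the solution exists for $0\le\tau\le c\,d^{-2}$. On this interval, for suitable $\theta(\tau)$ and $z(\tau)$,*

$$\|v(\tau)-e^{i\theta}V(z)\mathbf e\|_{H^{5/2}}\le Cd,\qquad \big||z|-|z_0|\big|\le\eta/2+Cd. \tag{10}$$

*(iv) If $(Q^2)''(X_*)<0$, there are solutions that start arbitrarily close to the soliton and leave a fixed $H^{5/2}$ neighborhood of $\{\psi\mathbf e:|\mathbf e|=1\}$.*

Part (iii) is the main result. To leading order, $\operatorname{Re}z$ is the displacement of the soliton. The choice $z_0=0$, $d=\eta$ gives stability of the stationary soliton against arbitrary perturbations of both components, for times of order $d^{-2}$. The choice $|z_0|=\eta$, $d=\eta^M$ gives solitons that keep oscillating for a time $c\eta^{-2M}$, with radiation of size at most $C\eta^M$.

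### 3.2. The soliton solution

Move the origin of $y$ to a trial position $y_0=Y/\varepsilon$, so that $g=G(Y+\varepsilon y)$. A superscript $0$ refers to $\varepsilon=0$, where the soliton of norm $N$ is

$$\psi^0=kG^{-1/2}\operatorname{sech}ky,\qquad k=NG(Y)/2,\qquad \omega^0=k^2+\delta^2G^2=(\delta^2+N^2/4)/Q .$$

By (8), $\kappa\equiv(\omega-U)^{1/2}\ge\kappa_1>0$ for small $\varepsilon$ and for $(Y,N,\omega)$ near their FP values. Fix $\alpha=\kappa_1/10$ and put $D=-\partial^2+\kappa^2$. Conjugation with the weight shows that $D^{-1}:H^s_\beta\to H^{s+2}_\beta$ is uniformly bounded for $|\beta|\le3\alpha$.

With $\zeta=y\psi^0$, we solve

$$\psi=D^{-1}\left[\psi\,\mathcal N(\psi^2)+\gamma\zeta\right],\qquad \|\psi\|^2=N,\qquad\langle\psi,\zeta\rangle=0 \tag{11}$$

for $(\psi,\omega,\gamma)\in H^5_{2\alpha}\times\mathbb R^2$. The bracket lies in $H^4_{3\alpha}$. As a map $H^4_{3\alpha}\to H^5_{2\alpha}$, $D^{-1}$ is smooth in $(\varepsilon,Y,\omega)$, including at $\varepsilon=0$: differentiation produces powers of $y$, which the loss of weight absorbs.

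At $\varepsilon=0$ the linearization of (11) is Fredholm of index zero. A null vector satisfies

$$(-\partial^2+k^2-6n_0)\dot\psi+\dot\omega\psi^0=\dot\gamma\zeta,\qquad n_0\equiv k^2\operatorname{sech}^2ky .$$

Pairing with $\psi^{0\prime}$ gives $\dot\gamma=0$, so $\dot\psi=\dot\omega\,\partial_\omega\psi^0+\mathrm{const}\cdot\psi^{0\prime}$. The two constraints make both coefficients vanish. The implicit function theorem therefore gives a solution that is smooth in $(\varepsilon,Y,N)$.

Applying $D$ to (11) and pairing with $\psi'$, we obtain

$$2\gamma\langle\zeta,\psi'\rangle=\int\left[U'\psi^2+g'\psi^4-\mu g(\psi^2)'(g\psi^2)'\right]dy .$$

Use $\langle\zeta,\psi^{0\prime}\rangle=-N/2$, $\int\operatorname{sech}^4=4/3$ and $\int[(\operatorname{sech}^2)']^2=16/15$. Then $\gamma/\varepsilon$ is smooth and equals $-2\Phi+O(\varepsilon)$, where

$$\Phi=\left(\delta^2+\frac{N^2}{12}\right)GG'-\frac{mN^4G^5}{60}=-\frac{1}{2Q^{5/2}}\left[\left(\delta^2+\frac{N^2}{12}\right)QQ'+\frac{mN^4}{30}\right].$$

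Here we used $dX/dY=\sqrt Q$. Condition (7) is $\Phi=0$, and at that point

$$\Phi_Y=-\left(\delta^2+\frac{N_*^2}{12}\right)\frac{(Q^2)''}{4Q^2}\neq0 . \tag{12}$$

Hence $\gamma=0$ has a smooth solution $Y(\varepsilon,N)$. This proves (i), and gives a soliton for every $N$ near $N_*$. All estimates below are uniform in such $N$.

Conversely, there is no $H^1$ soliton with $\omega<\delta^2/Q_+$. In that case $e(y)=\psi'^2+(U-\omega)\psi^2$ is positive for large $y$ and obeys $|e'|\le C(|U'|+|\mathcal N(\psi^2)|)e$. The coefficient is integrable, so $e$ has a nonzero limit, which contradicts $\psi\in H^1$.

### 3.3. Discrete modes

Take $\mathbf e=\mathbf e_1=(1,0)$ and $v=e^{i\omega\tau}(\psi+a+ib,\,w)$. We identify $a+ib$ with the real pair $(a,b)$. The linearized equations are

$$(a,b)_\tau=\mathcal L(a,b)\equiv(L_-b,\,-L_+a),\qquad w_\tau=-iL_-w, \tag{13}$$

$$L_-=D-\mathcal N(\psi^2),\qquad L_+a=L_-a-2\psi\,\mathcal N(\psi a).$$

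We write $\mathbb L=\mathcal L\oplus(-iL_-)$. The operator $L_-$ is self-adjoint, while $L_+$ is not. With the derivative in $N$ taken for a fixed medium,

$$L_-\psi=0,\qquad L_+\partial_N\psi=-(\partial_N\omega)\psi,\qquad\langle\psi,\partial_N\psi\rangle=1/2 .$$

At $\varepsilon=0$, zero is an isolated eigenvalue of $\mathcal L^0$. Its generalized eigenspace is spanned by $(\psi^{0\prime},0)$, $(\partial_k\psi^0,0)$, $(0,\psi^0)$ and $(0,y\psi^0)$ [20]. Fix $\lambda_0\le\kappa_1^2/2$ so that $\mathcal L^0$ has no other spectrum in $|\lambda|\le\lambda_0$.

Write $\mathcal L=\mathcal L_f+\mathcal V$, with $\mathcal L_f(a,b)=(Db,-Da)$, and put $\mathcal G=(\lambda-\mathcal L_f)^{-1}$. Then

$$(\lambda-\mathcal L)^{-1}=\mathcal G+\mathcal G\mathcal V(1-\mathcal G\mathcal V)^{-1}\mathcal G. \tag{14}$$

The first-order operator $\mathcal V$ has coefficients $O(e^{-4\alpha|y|})$. Those of $\mathcal V-\mathcal V^0$ are $O(\varepsilon e^{-3\alpha|y|})$, and $|\kappa-k|\le C\varepsilon\langle y\rangle$. By the resolvent identity, $\mathcal G-\mathcal G^0=O(\varepsilon)$ from $L^2_{-\alpha}$ to $H^1_{-2\alpha}$, and $\mathcal G\mathcal V-\mathcal G^0\mathcal V^0=O(\varepsilon)$ from $H^1_{-2\alpha}$ to $H^2_\alpha$.

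On $|\lambda|=\lambda_0$, the operator $1-\mathcal G^0\mathcal V^0$ is invertible in $H^1_{-2\alpha}$ by the Fredholm alternative. Since $\mathcal G$ is holomorphic in the disk, the Riesz projection $\Pi$ of $\mathcal L$ for this circle satisfies

$$\|\Pi-\Pi^0\|_{L^2_{-\alpha}\to H^2_\alpha}\le C\varepsilon. \tag{15}$$

In particular, $\Pi$ has rank four. The reflection $b\to-b$ changes the sign of $\mathcal L$, so $\Pi=\operatorname{diag}(\Pi_a,\Pi_b)$ with blocks of rank two. Since $(\psi,0)$ is a left null vector of $\mathcal L$, we have $\langle\psi,\Pi_aa\rangle=\langle\psi,a\rangle$.

The operator $L_-L_+$ maps $\operatorname{Ran}\Pi_a$ into the line $\operatorname{Ran}\Pi_a\cap\psi^\perp$. Call its eigenvalue on this line $\nu^2$. The characteristic polynomial of $\mathcal L$ on $\operatorname{Ran}\Pi$ is then $\lambda^2(\lambda^2+\nu^2)$.

To find $\nu^2$, let $a_*$ be the derivative of the solution of (11) with respect to $y_0$, for fixed $N$ and a fixed medium. At $\gamma=0$,

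$$a_*=-\psi^{0\prime}+O(\varepsilon),\qquad\langle a_*,\psi\rangle=0,\qquad L_+a_*+\varepsilon\omega_Y\psi=\varepsilon\gamma_Y\zeta .$$

Thus $a_1=\Pi_aa_*$ spans the line, and $\nu^2a_1=\varepsilon\gamma_Y\Pi_aL_-\zeta$. Since $L_-\zeta=-2\psi^{0\prime}+O(\varepsilon)$, we get $\nu^2=-4\varepsilon^2\Phi_Y+O(\varepsilon^3)$. By (12), this is (9).

Let $P_c$ act as $1-\Pi$ on $(a,b)$, and as the orthogonal projection onto $\psi^\perp$ on $w$. It commutes with $\mathbb L$. We call the elements of its range radiation.

### 3.4. Decay of radiation

Put $p=g'>0$. Conditions (2) imply

$$c\varepsilon e^{-C\varepsilon|y|}\le p\le C\varepsilon,\qquad |g^{(j)}|+|\kappa^{(j)}|\le C_j\varepsilon^{j-1}p\quad(j\ge1),$$

$$U'=2\delta^2gp+O(\varepsilon^2p)\ge cp .$$

The last inequality is where $\delta\ne0$ is used. Define

$$\rho^2=p+\varepsilon^{2/3}e^{-\alpha\langle y\rangle},\qquad\|f\|_{s,\rho}^2=\sum_{j\le s}\|\rho\,\partial^jf\|^2 .$$

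Then $\rho\le C\varepsilon^{1/3}$, $\|\rho\|\le C$ and $|\rho'|\le\alpha\rho$. Sums over $I$ below refer to a partition of $[0,\tau_*]$ into intervals of length $\tau_0$, the last one possibly shorter.

**Lemma 1.** *Let $H=-\partial^2+P$. Assume that $P\ge c$, that $P$ and its derivatives are bounded, and that $-P'\ge cp-C\varepsilon e^{-\alpha|y|}$. If $if_\tau=Hf+F_1+F_2$ on $[0,\tau_*]$, then, uniformly in $\tau_*$,*

$$\sup_\tau\|f\|_{H^{1/2}}+\Big(\int\|f\|^2_{1,\rho}d\tau\Big)^{1/2}\le C\Big(\|f(0)\|_{H^{1/2}}+\|\rho^{-1}F_1\|_{L^2_\tau L^2}+\sum_I\|F_2\|_{\mathcal Z(I)}\Big).$$

*Proof.* By density we may take smooth data and sources. First let $F_2=0$. For $J=\operatorname{Im}\int\chi\bar ff'\,dy$,

$$J_\tau=\int\left[2\chi'|f'|^2-\tfrac12\chi'''|f|^2-\chi P'|f|^2\right]dy+\operatorname{Re}\int\bar F_1(2\chi f'+\chi'f)\,dy .$$

Let $\ell=\varepsilon^{-1/3}$ and $\chi=g+c_1\Theta(y/\ell)$. Here $\Theta\ge0$ is smooth and nondecreasing, and $\Theta'$ equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Then $|\chi'''|\le C(\varepsilon^2+c_1)p$. For a small fixed $c_1$, the first integral is at least $c\,\Gamma-C\varepsilon^{1/3}\|\rho f\|^2$, where

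$$\Gamma=\int p\,(|f|^2+|f'|^2)\,dy+\ell^{-1}\int_{-\ell}^{\ell}|f'|^2dy .$$

Since $\varepsilon=\ell^{-3}$,

$$\sup_{|y|\le\ell}|f|^2\le C\int_{-\ell}^\ell(\ell^{-1}|f|^2+\ell|f'|^2)\,dy\le C\varepsilon^{-2/3}\,\Gamma .$$

Also $\varepsilon^{2/3}\le\ell^{-1}$, and $\rho^2\le2p$ for $|y|\ge\ell$. Hence $\|f\|_{1,\rho}^2\le C\Gamma$, and for small $\varepsilon$

$$c\|f\|^2_{1,\rho}\le J_\tau+C\|\rho^{-1}F_1\|^2,\qquad |J|\le C\|f\|^2_{H^{1/2}}. \tag{16}$$

For a free solution $f=e^{-i\tau H}f_0$, the norm $\|H^{1/4}f\|$ is conserved, and it is uniformly equivalent to the $H^{1/2}$ norm. On such solutions the operator $\sqrt H$ acts as the time multiplier $(i\partial_\tau)^{1/2}$. Plancherel's theorem in time, integration by parts in $y$, and (16) give

$$\int_{\mathbb R}\|\rho\sqrt Hf\|^2d\tau=\int_{\mathbb R}\langle\rho f,\rho Hf\rangle\, d\tau\le C\int_{\mathbb R}\|f\|^2_{1,\rho}d\tau\le C\|H^{1/4}f_0\|^2 .$$

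The dual inequality is $\|H^{1/4}\int e^{i\tau H}F_1\,d\tau\|\le C\|\rho^{-1}F_1\|_{L^2_\tau L^2}$. It bounds $\sup\|f\|_{H^{1/2}}$ for the forced equation, and (16) then bounds the local norm.

Finally, consider the part of $F_2$ supported in one interval $I$. On $I$, the response is bounded in $\mathcal Y$ by (5), the term $Pf$ being absorbed for small $\tau_0$. This also bounds its local norm, because $\|\rho\|\le C$. After $I$ the response is a free solution. Summing over $I$ completes the proof. ∎

We now reduce (13) to equations of this type. Let $\vartheta=\tanh ky$ and $S=\partial+\kappa\vartheta$, and define

$$T_1=S^2+2n_0,\qquad T_2=S^2,\qquad T_3=(\partial+\kappa)S,$$

$$H_1=D+4\kappa'\vartheta,\qquad H_2=D+2\kappa'(1+\vartheta).$$

The potentials of $H_1$ and $H_2$ have $-P'=U'+O(\varepsilon p+\varepsilon n_0)$, so Lemma 1 applies to both.

**Lemma 2.** *One has*

$$T_1L_-=H_1T_2+E_1,\qquad T_2L_+=H_1T_1+E_2,\qquad T_3L_-=H_2T_3+E_3,$$

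*where the $E_j$ are differential operators of order at most three, with coefficients bounded by $C\varepsilon^{1/3}\rho^2$.*

*Proof.* The fourth-order terms cancel. Replacing $L_-$ by $D-2n_0$ and $L_+$ by $D-6n_0$ changes the coefficients by $O(\varepsilon e^{-\alpha|y|})$. After this replacement, each coefficient of $E_j$ is a polynomial $\mathcal P$ in $\vartheta,\kappa,\kappa',\dots$. We evaluate it in two cases, using the identity

$$(\partial+\varphi)(-\partial^2+P)=(-\partial^2+P+2\varphi')(\partial+\varphi)+(P-\varphi^2+\varphi')'. \tag{17}$$

*Case $\kappa\equiv k$.* Scale to $k=1$. Identity (17) gives $SL_-=DS$, so $E_3=0$. It also gives $SD=(D+2n_0)S+2n_0'$. Together with $L_-=2\vartheta S-S^2$ and $n_0'=-2\vartheta n_0$, these relations yield $S^2L_-=DS^2-2n_0L_-$, that is, $E_1=0$. The relation $E_2=0$ then reduces to the operator identity $Dn_0+n_0L_-+2S^2n_0=0$. This follows from $S^2=\partial^2+2\vartheta\partial+1$ and $n_0''=4n_0-6n_0^2$.

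*Case $\vartheta\equiv\pm1$, $n_0\equiv0$.* Two applications of (17) leave only terms containing $\kappa''$ or $\kappa'''$. They are $O(\varepsilon p)$.

In general, for $\pm y\ge0$, the difference $\mathcal P-\mathcal P|_{\vartheta=\pm1}$ is $1\mp\vartheta$ times a polynomial that vanishes when $\kappa\equiv k$. It is therefore $O(\varepsilon\langle y\rangle e^{-2k|y|})$. All coefficients are thus $O(\varepsilon p+\varepsilon e^{-\alpha|y|})=O(\varepsilon^{1/3}\rho^2)$. ∎

For $r=(a+ib,w)$, put $Tr=(T_1a+iT_2b,\ T_3w)$.

**Lemma 3.** *If $r=P_cr\in H^{5/2}$, then $\|r\|_{3,\rho}\le C\|Tr\|_{1,\rho}$ and $\|r\|_{H^{5/2}}\le C\|Tr\|_{H^{1/2}}$.*

*Proof.* If $T_1a=f$, the quantity $A=\frac12\kappa_1|a|+|Sa|$ satisfies

$$\frac{dA}{d|y|}\le\left(-\kappa_1|\vartheta|+\frac{\kappa_1}2+\frac{4n_0}{\kappa_1}\right)A+|f| .$$

So the solution $\tilde a$ with zero Cauchy data at $y=0$ is bounded, together with its derivative, by $Ce^{-\kappa_1|y|/2}*|f|$. Since $|\rho'|\le\alpha\rho$, Young's inequality and the equation give $\|\tilde a\|_{3,\rho}\le C\|f\|_{1,\rho}$.

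Elements of $\ker T_1$ with fixed Cauchy data are $O(e^{-\kappa_1|y|/2})$. As $\varepsilon\to0$, they converge to elements of $\ker T_1^0$. Direct substitution shows that $\ker T_1^0=\operatorname{span}(\psi^{0\prime},\partial_k\psi^0)=\operatorname{Ran}\Pi_a^0$. By (15), $\Pi_a:\ker T_1\to\operatorname{Ran}\Pi_a$ has a uniformly bounded inverse.

The condition $\Pi_aa=0$ therefore determines $a-\tilde a\in\ker T_1$, and

$$\|a-\tilde a\|_{H^3}\le C\|e^{-\alpha\langle y\rangle}\tilde a\|\le C\varepsilon^{-1/3}\|\rho\tilde a\| .$$

Since $\rho\le C\varepsilon^{1/3}$, this gives the first estimate for $a$. Without the weight, the same construction is bounded from $L^2$ to $H^2$ and from $H^1$ to $H^3$. Interpolation gives the second estimate.

The argument for $b$ is identical, with $\ker T_2^0=\operatorname{span}(\psi^0,y\psi^0)$. For $w$, first invert $\partial+\kappa$, whose Green's function is bounded by $e^{-\kappa_1|y-y'|}$. Then invert $S$ as above, using $\ker S^0=\operatorname{span}(\psi^0)$ and $w\perp\psi$. ∎

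**Proposition.** *Let $r=P_cr$, with finite $[r]_I$, solve*

$$r_\tau=\mathbb Lr-i\sigma(\tau)r+F+\mathcal C$$

*on $[0,\tau_*]$, where $\sigma$ is real and $|\sigma|\le\varepsilon$. Put $\mathcal X=\sup_\tau\|r\|_{H^{5/2}}+(\int\|r\|^2_{3,\rho}d\tau)^{1/2}$. Then, uniformly in $\tau_*$,*

$$\mathcal X\le C\Big(\|r(0)\|_{H^{5/2}}+\|\rho^{-1}F\|_{L^2_\tau H^2}+\sum_I\|T\mathcal C\|_{\mathcal Z(I)}\Big). \tag{18}$$

*Proof.* By Lemma 2, $f=Tr$ satisfies

$$if_\tau=\operatorname{diag}(H_1,H_2)f+\sigma f+Er+iTF+iT\mathcal C .$$

Here $Er$ collects the terms with $E_j$ and the term $\sigma[T(ir)-iTr]=O(\varepsilon n_0|r|)$. Hence $\|\rho^{-1}Er\|\le C\varepsilon^{1/3}\|r\|_{3,\rho}$. The term $\sigma f$ is removed by a time-dependent phase factor, which changes none of the norms. Lemmas 1 and 3 give (18) with an extra term $C\varepsilon^{1/3}\mathcal X$ on the right. It is absorbed for small $\varepsilon$. ∎

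With $\sigma=F=\mathcal C=0$, estimate (18) gives the bounds in (ii). They hold for both signs of $\tau$, by the symmetry $r(\tau)\to\bar r(-\tau)$. They exclude eigenfunctions in the range of $P_c$, so (ii) is proved.

## 4. Nonlinear evolution

From now on $\varepsilon$ is fixed, and constants may depend on it. In Sections 4.1 and 4.2 we have $\nu>0$.

### 4.1. Oscillating solitons

Choose $c_0$ so that $K=2M+1$ satisfies $K\nu<\lambda_0$. By (9), $c_0$ can be taken independent of $\varepsilon$. We look for an approximate solution $e^{i\Lambda\tau}V(ze^{i\Omega\tau})\mathbf e$, with

$$V=\psi+\sum_{1\le j+l\le K}V_{jl}z^j\bar z^l,\qquad\Lambda=\omega+\sum_{l=1}^M\Lambda_l|z|^{2l},\qquad\Omega=\nu+\sum_{l=1}^M\Omega_l|z|^{2l},$$

where all coefficients are real. At first order take $V_{10}+V_{01}=a_1$ and $V_{10}-V_{01}=b_1\equiv-L_+a_1/\nu$. Then $V=\psi+a_1\operatorname{Re}z+ib_1\operatorname{Im}z+O(|z|^2)$.

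At higher orders let $n=j-l\ge0$, $a=V_{jl}+V_{lj}$ and $b=V_{jl}-V_{lj}$. Below, $h_0,h_1,h_2$ are real functions determined by lower orders.

* For $n\ge2$ the equations are $L_-b+n\nu a=h_1$ and $L_+a+n\nu b=h_2$. They amount to inverting $\mathcal L-in\nu$ on $(a,-ib)$, which is possible because $\nu<n\nu<\lambda_0$.
* For $n=1$ the left-hand sides contain the additional terms $\Omega_la_1$ and $\Omega_lb_1$. The eigenvalue $i\nu$ is simple, so one choice of $\Omega_l$ makes the system solvable. This $\Omega_l$ is real, because the system is real.
* For $n=0$ the equation is $L_+V_{ll}+\Lambda_l\psi=h_0$. It is solvable because the component of $(0,h_0)$ in the generalized kernel of $\mathcal L$ is a multiple of $(0,\psi)$. We add a multiple of $(\partial_N\psi,\partial_N\omega)$ to $(V_{ll},\Lambda_l)$ so that the coefficient of $|z|^{2l}$ in $\|V\|^2$ vanishes.

On $\operatorname{Ran}(1-\Pi)$, the inverses are Cauchy integrals of (14) over $|\lambda|=\lambda_0$, so they preserve $L^2_\alpha$. The equations then give $V_{jl}\in H^s_\alpha$ for all $s$, and the coefficients can be chosen smooth in $N$. Writing $dV$ for the real differential in $z$, we have

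$$\mathcal E\equiv i\Lambda V+dV[i\Omega z]-i\mathcal K(V)=O(|z|^{K+1})\ \text{ in }H^s_\alpha,\qquad\|V\|^2=N+O(|z|^{K+1}). \tag{19}$$

For the second relation, the average of $\|V\|^2$ over $\arg z$ was fixed above. Its variation is controlled by $\Omega\,\partial_{\arg z}\|V\|^2=2\operatorname{Re}\langle V,\mathcal E\rangle$.

### 4.2. Proof of stability

**Decomposition.** The norm $N$ of the solution differs from $N_*$ by $O(d)$. We use the profiles $\psi$ and $V$ that correspond to this $N$, which changes them by $O(d)$. The conserved matrix (4) is within $O(d)$ of a rank-one matrix. After changing $\mathbf e$ by $O(d)$ and applying a constant unitary transformation, we may assume that $\mathbf e=\mathbf e_1$ and $\langle v_1,v_2\rangle=0$ at all times.

The range of $\Pi$ has the real basis $\partial_N\psi,\ i\psi,\ a_1,\ ib_1$. By the implicit function theorem we can write

$$v=e^{i\theta}\left(V(z)\mathbf e_1+R\right),$$

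with $\theta,z$ of class $C^1$, so that $\Pi R_1$ has no components along the last three vectors. Thus

$$R=r+(s_1\partial_N\psi,\ s_2\psi),\qquad r=P_cR .$$

Initially $\|R\|_{H^{5/2}}+|z-z_0|\le Cd$.

Let $B$ be a large constant. Suppose that on $[0,\tau_*]$, with $\tau_*\le cd^{-2}$,

$$\|R\|_{H^{5/2}}\le d_1\equiv Bd,\qquad|z|\le\eta_1\equiv B\eta . \tag{20}$$

We take $\eta_0$ small depending on $B$. The constants $C$ below are then independent of $B$, and $\eta_1^{K+1}\le\eta_1d^2$ because $d\ge\eta^M$. Put

$$W=V-\psi,\qquad h(\tau)=\|r\|_{3,\rho}+d_1^2 .$$

The conservation laws (4) give

$$s_1=N-\|V\|^2-2\operatorname{Re}\langle W,R_1\rangle-\|R\|^2,\qquad Ns_2=-\langle W+R_1,R_2\rangle .$$

By (19), it follows that

$$|s_1|+|s_2|\le C(\eta_1\|\rho r\|+d_1^2),\qquad\|R\|_{3,\rho}\le Ch. \tag{21}$$

**Equations for the parameters.** Put $\sigma=\theta_\tau-\omega$, $\sigma_1=\theta_\tau-\Lambda$ and $\sigma_2=z_\tau-i\Omega z$. Equations (3) and (19) yield

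$$R_\tau=\mathbb LR-i\sigma R-\left(i\sigma_1V+dV[\sigma_2]+\mathcal E\right)\mathbf e_1+\mathcal B+\mathcal C,\qquad\mathcal C=i\mathcal N(|R|^2)R. \tag{22}$$

Each term of $\mathcal B$ is either linear in $R$ with a factor $W$, or quadratic in $R$ with a factor $V$. It contains at most one derivative. Since $e^{-\alpha|y|}\le C\rho^2$ and $|R|+|R'|\le Cd_1$,

$$\|\rho^{-1}\mathcal B\|_{H^2}+\|\rho^{-1}\mathcal E\|_{H^2}+\|\rho\,\mathcal C\|\le C\eta_1h .$$

Take the components of (22) along $i\psi$, $a_1$ and $ib_1$. The left-hand side contributes nothing. The term $\mathbb LR$ contributes only $s_1\partial_N\omega$, along $i\psi$. Using $|\sigma|\le|\sigma_1|+C\eta_1^2$, we find

$$|\sigma_1|\le Ch+C\eta_1(|\sigma_1|+|\sigma_2|),\qquad|\sigma_2|\le C\eta_1(h+|\sigma_1|+|\sigma_2|).$$

Therefore

$$|\sigma_1|\le Ch,\qquad|\sigma_2|\le C\eta_1h. \tag{23}$$

These components involve only the $H^1$ norm of $R$, so (23) also holds with $h$ replaced by $d_1$. In particular, $|\sigma|\le C\eta_1\le\varepsilon$.

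**The radiation.** Apply (5) and (6) to (22) on one interval $I$. The terms containing $R$ are absorbed, as in the contraction argument of Section 2. The remaining terms are smooth and $O(d_1)$. Hence $[R]_I\le Cd_1$, and (6) gives $\|T\mathcal C\|_{\mathcal Z(I)}\le Cd_1^3$.

Applying $P_c$ to (22) gives the equation of the Proposition, with

$$F=P_c\left[\mathcal B-(i\sigma_1W+dV[\sigma_2]+\mathcal E)\mathbf e_1\right]-(1-P_c)\mathcal C-\sigma\left[P_c(iR)-ir\right].$$

Here we used $P_c(i\psi\mathbf e_1)=0$. The operator $1-P_c$ maps $L^2_{-\alpha}$ into $H^2_\alpha$. Together with (21) and (23), this gives $\|\rho^{-1}F\|_{H^2}\le C\eta_1h$. Estimate (18) now reads

$$\mathcal X\le C\left(d+\eta_1\mathcal X+\eta_1d_1^2\sqrt{\tau_*}+d_1^3(1+\tau_*)\right).$$

The last two terms in the parentheses are at most $B^3(\sqrt c\,\eta+d^2+c)\,d$. Choose $c$ and $\eta_0$ small depending on $B$. Then $\mathcal X\le C_1d$ with $C_1$ independent of $B$, and (21) gives $\|R\|_{H^{5/2}}\le2C_1d$.

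**The amplitude.** Since $\Omega$ is real, (23) implies

$$\big||z(\tau)|-|z(0)|\big|\le C\eta_1\left(\sqrt{\tau_*}\,\mathcal X+\tau_*d_1^2\right)\le CB\left(C_1\sqrt c+B^2c\right)\eta\le\eta/2$$

for small $c$.

If $B$ was chosen large enough, both inequalities (20) are strictly improved. Continuity and short-time solvability extend them to $\tau_*=cd^{-2}$. This proves (10). ∎

### 4.3. Proof of instability

If $\nu^2<0$, the operator $\mathcal L$ has eigenvalues $\pm|\nu|$, with real eigenvectors $\phi_\pm$ normalized in $H^{5/2}$. Take $v(0)=(\psi+\eta\phi_+)\mathbf e_1$. Then $v_2\equiv0$. Moreover $N=N_*+O(\eta^2)$, because $\phi_+$ is orthogonal to the left null vector $(\psi,0)$.

Decompose as in Section 4.2, with $V\equiv\psi$ and with only $\theta$ modulated:

$$R=z_+\phi_++z_-\phi_-+s_1\partial_N\psi+r .$$

Initially $z_+-\eta$, $z_-$ and $r$ are $O(\eta^2)$. Put $A(\tau)=\eta e^{|\nu|\tau}$. As long as $\|R\|_{H^{5/2}}\le2A$ and $A$ is small, norm conservation and (22) give

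$$|s_1|+|\sigma|\le CA^2,\qquad\partial_\tau z_\pm=\pm|\nu|z_\pm+O(A^2),$$

$$\|\rho^{-1}F\|_{H^2}\le CA\,(\|r\|_{3,\rho}+A),\qquad\|T\mathcal C\|_{\mathcal Z(I)}\le C\sup_IA^3 .$$

Since $A$ grows exponentially, integration and (18) give $z_+=A+O(A^2)$ and $|z_-|+\|r\|_{H^{5/2}}\le CA^2$. Thus $R=A\phi_++O(A^2)$ until $A$ reaches a small constant that does not depend on $\eta$. The norm of $R$ is comparable to the distance from the soliton family. This proves (iv). ∎

## 5. Conclusion

We have proved long-time nonlinear stability of the vector solitons supported by pseudo-SRS and decreasing SOD, with radiation in both components taken into account. The criterion is $(q^2)''>0$ at the soliton's position, and the opposite sign leads to nonlinear instability. Perturbations of size $d$ are controlled for times of order $d^{-2}$, and oscillations of amplitude $\eta$ persist for times of order $\eta^{-2\lfloor c_0/\varepsilon\rfloor}$.

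A locally linear profile, as used in Ref. [6], always meets the criterion. For it, the frequency $\nu/2$ in the original time agrees to leading order with the linearization of the reduced equations of that work. For the values $\delta=1$, $N=2$, $q=1$, $q'=-1/20$ used there, Eq. (7) returns $\mu=1/8$. Condition (8) adds a requirement that the sech ansatz does not detect: the SOD coefficient must level off above $1/2$.

The theorem has several limitations. The admissible range of $\varepsilon$ is not computed, the constants in (iii) depend on $\varepsilon$, and nonlinear stability for infinite time is not claimed. The case $\delta=0$, oscillations of large amplitude, and the even-odd breathers observed in Ref. [6] are not covered.
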